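# Horn structures and the loss of the Ising critical line in elastic models of spin-crossover materials with antiferromagnetic-like short-range interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of a square-lattice elastic model for spin-crossover materials have shown an Ising critical line, on which elasticity appeared to be irrelevant, and "horn structures" at strong coupling. We examine both features analytically within harmonic elasticity. First, we prove that the equilibrium response to a long-wavelength field is bounded at all temperatures and fields. The bound is incompatible with Ising scaling wherever the phase boundary has nonzero slope, however weak the elastic interaction. Using the accepted scaling of the short-range antiferromagnet, we find instead a first-order transition whose jump is exponentially small near zero field. Second, we prove that horn structures exist for an open set of nearly isotropic elastic lattices: first-order transitions occur at nonzero field, between phases without staggered order, at temperatures where there is no transition at zero field. The proof also covers the antiferromagnet with an infinite-range coupling $6.93\le A/|J|<8$, for which the evidence has so far been numerical.

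## I. Introduction

A spin-crossover (SC) molecule is larger in its high-spin (HS) state than in its low-spin (LS) state. In a crystal, this misfit produces a long-range elastic interaction. If a short-range interaction also favors unlike neighbors, an antiferromagnetic (AF) -like checkerboard phase competes with the ferromagnetic (F) -like HS and LS phases and with a disordered (D) phase.

Rikvold *et al.* [1] simulated an Ising antiferromagnet with an infinite-range Husimi-Temperley (HT) coupling. They found horn-shaped regions of metastability around D–F coexistence lines; see also Ref. [2]. Nishino, Miyashita, and Rikvold [3] then found similar horns in a model with explicit springs. They reported tricritical points at weak elastic coupling, and concluded that the elastic interaction is irrelevant along an Ising critical line extending over a range of fields $H$.

A later cluster mean-field study of the HT model [4] reproduced the horns, but gave a triple point where simulations had suggested a critical end point. Its authors left three scenarios open, noting that simulations could hardly distinguish them. Exact mappings of harmonic elastic models to spin models are also available [5,6], but they do not by themselves determine the phase diagram. To our knowledge, horns have not been proved to exist in either the HT model or an elastic model.

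Here we give such a proof, and we show that the irrelevance of elasticity fails away from $H=0$. The mechanism of this failure is the Larkin-Pikin instability of compressible magnets [7], which is also known for anisotropic solids [8] and infinite-range couplings [9]. We add a rigorous bound valid at any elastic strength and anisotropy, and we calculate the scale of the instability for the lattice of Ref. [3].

Section II defines the models and collects the tools. Section III A treats the AF-like phase boundary, and Sec. III B the horns. Section IV summarizes the results and their limits.

## II. Model and method

### A. Elastic interaction

We use a periodic square lattice with $N=L^2$ sites and even $L$. Molecule $i$ has state $\sigma_i=\pm1$ and radius $R_i=\bar R+\delta\,\sigma_i/2$. With $J=-1$, $k_{\rm B}=1$, and $\beta=1/T$,

$$
\mathcal H_{\rm tot}=\frac{k_1}{2}\sum_{\langle i,j\rangle}(r_{ij}-R_i-R_j)^2+\mathcal H_{\rm br}+\sum_{\langle i,j\rangle}\sigma_i\sigma_j-H\sum_i\sigma_i .
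\tag{1}
$$

The bracing term $\mathcal H_{\rm br}$ supplies shear rigidity. We consider two choices.

*Diagonal bracing* is that of Ref. [3]: $\mathcal H_{\rm br}=\frac{k_2}{2}\sum[r_{ik}-\sqrt2(R_i+R_k)]^2$, summed over next-nearest neighbors.

In *angular bracing*, each bond carries a contact point (a bridging ligand) that can move along it. The bond spring is split there into two springs of stiffness $2k_1$ and natural lengths $R_i$ and $R_j$. In each plaquette, the two segments joining opposite contact points meet at an angle $\pi/2+\vartheta$, and $\mathcal H_{\rm br}=\frac{k_2}{2}\sum(2\bar R\vartheta)^2$.

We work at zero pressure and linearize lengths and angles in the displacements. This corresponds to $\delta/\bar R\to0$ at fixed $k_1\delta^2$ and $k_2\delta^2$. As in Refs. [5,6], the Gaussian integration over displacements then amounts to minimizing the elastic energy. Up to a constant,

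$$
\mathcal H=\frac N2\sum_{\mathbf q}V(\mathbf q)|\sigma_{\mathbf q}|^2+\sum_{\langle i,j\rangle}\sigma_i\sigma_j-H\sum_i\sigma_i ,
\tag{2}
$$

where $\sigma_{\mathbf q}=N^{-1}\sum_j\sigma_je^{-i\mathbf q\cdot\mathbf j}$ and $\sum_{\mathbf q}|\sigma_{\mathbf q}|^2=1$. A uniform dilation relaxes the uniform mode completely, so $V(0)=0$.

For $\mathbf q\ne0$, write $s_x=\sin(q_x/2)$ and $c_x=\cos(q_x/2)$, and likewise for $y$. We measure Fourier amplitudes in units of $\delta\,\sigma_{\mathbf q}$ and let $(v_x,v_y)$ be $2i$ times the displacement amplitude.

With diagonal bracing, the bond stretches are $e_x=s_xv_x-c_x$ and $e_y=s_yv_y-c_y$. The sum and difference of the two diagonal stretches, divided by $\sqrt2$, are $c_ye_x+c_xe_y$ and $\gamma=c_xs_yv_x+s_xc_yv_y+2s_xs_y$. Thus $V/\delta^2$ is the minimum of

$$
k_1(e_x^2+e_y^2)+k_2(c_ye_x+c_xe_y)^2+k_2\gamma^2
$$

under the single constraint $s_xs_y\gamma-c_xs_y^2e_x-c_ys_x^2e_y=s_x^2+s_y^2$. A Lagrange multiplier gives

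$$
\frac{\delta^2}{V}=\frac{s_x^2s_y^2/k_2+(c_x^2s_y^4+c_y^2s_x^4)/k_1}{(s_x^2+s_y^2)^2}-\frac{k_2c_x^2c_y^2}{k_1[k_1+k_2(c_x^2+c_y^2)]}.
\tag{3}
$$

As $\mathbf q\to0$ at polar angle $\theta$,

$$
\frac{\delta^2}{V(\theta)}=\frac{k_1+k_2}{k_1(k_1+2k_2)}+\Big(\frac1{k_2}-\frac2{k_1}\Big)\sin^2\theta\cos^2\theta .
\tag{4}
$$

As a check, the checkerboard and uniform states have equal energy at $|H|=4-2k_2\delta^2$. For the weak-coupling parameters of Ref. [3] ($k_1=400$, $k_2=40$, $\delta=0.1$) this is $3.2$, the midpoint of both low-temperature hysteresis loops in its case IV.

With angular bracing, let $v_x,v_y$ refer to the contact points. Eliminating the molecular positions leaves $k_1(e_x^2+e_y^2)+k_2\gamma^2$, now with $e_x=s_xv_x-1$, $e_y=s_yv_y-1$, and $\gamma=s_yv_x+s_xv_y$. The constraint is $s_xs_y\gamma-s_y^2e_x-s_x^2e_y=s_x^2+s_y^2$, so

$$
\frac{\delta^2}{V}=\frac1{k_1}+\Big(\frac1{k_2}-\frac2{k_1}\Big)\frac{s_x^2s_y^2}{(s_x^2+s_y^2)^2}.
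\tag{5}
$$

At $k_2=k_1/2$, Eq. (5) gives $V=k_1\delta^2$ for all $\mathbf q\neq0$. This *isotropic lattice* is therefore exactly equivalent to the HT model of Ref. [1] with $A=k_1\delta^2$. The equivalence is a lattice version of the Bitter-Crum theorem [10].

### B. Free energy

We call a kernel *admissible* if it is even, bounded, nonnegative, continuous for $\mathbf q\ne0$, and zero at $\mathbf q=0$. Both kernels above are admissible. Let $f_L[V]$ be the free energy per site of Eq. (2).

Choose a continuous nondecreasing function $\kappa$ that equals $0$ on $[0,1]$ and $1$ on $[2,\infty)$. Put $\kappa_\eta=\kappa(|\mathbf q|/\eta)$ and $V_\eta=\kappa_\eta V$. We show that

$$
f[V]\equiv\lim_{L\to\infty}f_L[V]=\lim_{\eta\to0}f[V_\eta].
\tag{6}
$$

A continuous kernel $W$ is a uniform limit of finite-range kernels, and $|f_L[W]-f_L[W']|\le\frac12\sup|W-W'|$. The Gibbs variational principle [11] therefore gives

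$$
f[W]=\min_\nu F_W(\nu),\qquad F_W(\nu)=\tfrac12\int W\,dS_\nu+F_0(\nu).
$$

Here $\nu$ runs over translation-invariant states, and $S_\nu$ is the measure with Fourier coefficients $\langle\sigma_0\sigma_j\rangle_\nu$. The term $F_0$ is the free-energy functional of the pure antiferromagnet.

As $\eta\downarrow0$, the lower semicontinuous functionals $F_{V_\eta}$ increase to $F_V$. By compactness, their minima converge to $\min F_V$. By ergodic decomposition, this minimum is attained at an ergodic state $\nu$, with magnetization $\bar m$. Then $S_\nu$ consists of an atom of weight $\bar m^2$ at the origin and a remainder $S'$ with $S'(\{0\})=0$.

The kernel $W_\eta=V_\eta+(1-\kappa_\eta)\sup V$ is continuous, and

$$
\sum_{\mathbf q}V|\sigma_{\mathbf q}|^2\le\sum_{\mathbf q}W_\eta\,|(\sigma-\bar m)_{\mathbf q}|^2 .
$$

Using $\nu$ as a trial state for the right side gives $\limsup_Lf_L[V]\le\frac12\int W_\eta\,dS'+F_0(\nu)$. This tends to $\min F_V$ as $\eta\to0$. Conversely, $f_L[V]\ge f_L[V_\eta]$. This proves Eq. (6).

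Now suppose $V\ge A>0$ for $\mathbf q\neq0$. Set $U=V-A$ there and $U(0)=0$. Let $p_U(h)=-f[U]$ in a field $h$, and write $p=p_0$ for the pure antiferromagnet. The constant part of $V$ contributes the energy $NA(1-\sigma_{\mathbf q=0}^2)/2$. Decoupling it by a Gaussian integral over $h$ and using Laplace's method, we obtain

$$
f[V]=\frac A2+\frac{H^2}{2A}+\min_h\Big[G(h)-\frac{hH}{A}\Big],\qquad G(h)=\frac{h^2}{2A}-p_U(h).
\tag{7}
$$

The magnetization is $m=(h-H)/A$ at the minimizer, and it jumps whenever there are two minimizers.

### C. Two known inequalities

Reversing one sublattice turns the pure antiferromagnet into a ferromagnet with spins $\tau_i$.

Gaussian domination [12] states that $\sum_\tau\exp[-\frac\beta2\sum_{\langle i,j\rangle}(\tau_i-\tau_j-\psi_i+\psi_j)^2]$ is maximal over real $\psi$ at $\psi=0$. A staggered $\psi$ of amplitude $h/8$ gives

$$
p(h)-p(0)\le h^2/16
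\tag{8}
$$

at every temperature, also for finite $L$.

For the ferromagnet in arbitrary site-dependent fields, the Fortuin-Kasteleyn-Ginibre (FKG) inequality [11] and the theorem of Ding, Song, and Sun [13] give

$$
0\le{\rm Cov}(\tau_i,\tau_j)\le\langle\tau_i\tau_j\rangle_{\text{zero field}} .
\tag{9}
$$

Above $T_c=2/\ln(1+\sqrt2)$, the right side decays exponentially with distance, uniformly in $L$, and decreases with $T$.

## III. Phase diagram

The order parameters are the magnetization $m$ and the staggered magnetization $\tilde m_{\rm sg}=\sigma_{(\pi,\pi)}$.

### A. Arbitrarily weak elastic interactions

Replace $H$ by $H+t\cos(\mathbf q\cdot\mathbf j)$, with $\mathbf q\neq0$ commensurate with the lattice. Denote the resulting free energy by $f_L(t,\mathbf q)$, and define

$$
\Delta(t)=\limsup_{\mathbf q\to0}\ \limsup_{L\to\infty}\ [f_L-f_L(t,\mathbf q)].
$$

**Result 1.** *Let $V$ be admissible, with $V_0=\liminf_{\mathbf q\to0}V(\mathbf q)>0$. Then, for all $T>0$, $H$, and $t$,*

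$$
\Delta(t)\le\frac{t^2}{4V_0}.
\tag{10}
$$

This applies to both bracings for all $k_1,k_2>0$. For the ratio $k_2=k_1/10$ of Ref. [3], Eq. (4) gives $V_0=\frac{12}{35}k_1\delta^2$.

To prove it, take $|\mathbf q|\le\eta$ with $\eta$ small. The elastic and modulation energies of the modes $\pm\mathbf q$ add up to

$$
N\big[V(\mathbf q)|\sigma_{\mathbf q}|^2-t\,{\rm Re}\,\sigma_{\mathbf q}\big]\ge-\frac{Nt^2}{4V(\mathbf q)} .
$$

The remaining elastic energy is at least that of the kernel $V_\eta$. Hence $f_L(t,\mathbf q)\ge f_L[V_\eta]-t^2/4V(\mathbf q)$. Let $L\to\infty$, then $\mathbf q\to0$, then $\eta\to0$, and use Eq. (6). This gives Eq. (10).

We now compare this bound with the conclusion of Ref. [3]. On an Ising line where the long-range interaction is irrelevant, the singular free-energy density is

$$
f_{\rm sing}=\frac{T}{4\pi}M^2\ln|M| ,
\tag{11}
$$

where $M$ is the thermal scaling field, normalized as an inverse correlation length. A slow modulation of the field produces $M\simeq at\cos(\mathbf q\cdot\mathbf j)$. The coefficient $a$ is nonzero wherever the field shifts the transition temperature at first order. Averaging Eq. (11) over a period gives

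$$
\Delta(t)=\frac{Ta^2}{8\pi}\,t^2\ln\frac1{|t|}+O(t^2),
$$

which violates Eq. (10) for small $t$.

*Ising scaling with irrelevant elasticity is therefore impossible wherever the phase boundary has $dT/dH\neq0$.* At $H=0$, symmetry gives $a=0$, so there is no conflict with the Ising behavior observed there [14].

We next determine what replaces the critical line. The rest of this subsection uses one standard input that has not been proved mathematically. It is that the *pure* antiferromagnet obeys Eq. (11) on its critical line $h=\pm h_c(T)$, so that $p''(h)$ diverges there for $0<T<T_c$ [15].

For the isotropic lattice, no further approximation is needed. Every minimizer in Eq. (7) satisfies

$$
p(h+y)+p(h-y)-2p(h)\le y^2/A\quad\text{for all }y,
$$

so $h_c$ is never a minimizer. For $0<A<8$, Eq. (8) shows that the minimizer is $h=0$ at $H=0$. It increases with $H$ and tends to infinity, so it must jump over $h_c$.

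The AF-like phase thus ends in a first-order transition at every $0<T<T_c$. Its boundary has neither tricritical points nor critical end points at $H\ne0$, and a horn can meet it only at a triple point. For the equilibrium diagram, this selects Scenario 2 of Ref. [4], with the first-order segment extended all the way to $H=0$.

The jump can be calculated when it is small. Put $y=h-h_c$ and $c=Ta^2/2\pi$, with $a=\partial M/\partial h$. Equation (11) gives $m\simeq m_c+\chi_ry+cy\ln(1/|y|)$, where $\chi_r$ is a finite background. Since $H=h-Am$,

$$
H-H_c\simeq y\,[1-A\chi_r-Ac\ln(1/|y|)].
$$

This is odd in $y$, so the coexisting phases lie at $y=\pm y_0$, with

$$
\ln\frac1{y_0}\simeq\frac{1-A\chi_r}{Ac},\qquad \Delta m=\frac{2y_0}{A}.
\tag{12}
$$

For anisotropic lattices we use a one-loop renormalization-group calculation, valid to leading logarithmic order at weak coupling. Let $\varepsilon$ be the Ising energy operator conjugate to $M$. By Eq. (11), its correlation function integrated up to distance $e^l$ equals $l/2\pi$. The local magnetization contains the term $Ta\varepsilon$. Hence $\beta\mathcal H$ contains an interaction $\frac12\lambda(\theta)|\varepsilon_{\mathbf q}|^2$. Its initial value is $\lambda_0=Ta^2V(\theta)$ for $\mathbf q\ne0$, and $\lambda_0=0$ for the uniform mode.

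In the Majorana-fermion representation, the bubble diagram contributes $-\lambda^2/2\pi$ to $d\lambda/dl$. For fourfold symmetry, the other logarithmic diagrams add only a multiple of $\lambda\bar\lambda$ and a term independent of $\theta$. Here a bar denotes the angular average.

A constant $\lambda$ is a contact term $\varepsilon^2$, which vanishes for a Majorana fermion. The flow must therefore be invariant under $\lambda\to\lambda+{\rm const}$. This fixes the unknown coefficient, and $\mu=\lambda-\bar\lambda$ obeys

$$
\frac{d\mu}{dl}=-\frac{\mu^2-\overline{\mu^2}}{2\pi}.
$$

Direct substitution verifies the solution

$$
\mu=B\Big[\,\overline{(\lambda_0+\rho)^{-1}}-(\lambda_0+\rho)^{-1}\Big],\qquad
B=e^{2\,\overline{\ln(\lambda_0+\rho)}},\qquad
\frac{d\rho}{dl}=-\frac B{2\pi},
$$

with $\rho=\infty$ at $l=0$. When $\rho$ reaches zero, the coupling of the uniform mode diverges to $-\infty$ while all other couplings remain small. This is the macroscopic instability behind Eq. (12). It occurs at a finite correlation length $\xi_*$, given by

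$$
\ln\xi_*\simeq\frac{2\pi}{Ta^2A_{\rm eff}},\qquad
\frac1{A_{\rm eff}}=\int_0^\infty d\rho\;e^{-2\,\overline{\ln[V(\theta)+\rho]}} .
\tag{13}
$$

The constant $A_{\rm eff}$ lies between the geometric and arithmetic angular means of $V(\theta)$. For the lattice of Ref. [3], this gives $0.56<A_{\rm eff}/k_1\delta^2<0.62$.

At small field, the pure model has critical temperature $T_c(1-0.0380h^2)$ [15] and $M\simeq4[\beta_c(h)-\beta]$. Thus $a\simeq0.134H$, and

$$
\ln\xi_*\simeq\frac{1.5\times10^2}{A_{\rm eff}H^2}.
$$

As a rough estimate for $k_1=400$, this is $65/H^2$. For $|H|\lesssim1$, $\xi_*$ is then far beyond any simulated size, which accounts for the Ising values of the Binder cumulant found in Ref. [3]. We interpret the reported tricritical points as crossovers at which the jump becomes resolvable.

### B. Strong elastic interactions

The following statement is rigorous and uses no scaling assumption.

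**Result 2.** *Let $6.93\le A<8$ and $T_c<T_1<T_c+(0.3608-2.5/A)/\ln2$. There is a $u>0$ such that the following hold for every admissible kernel with $A\le V(\mathbf q)\le A+u$ for $\mathbf q\ne0$.*

*(i) There is no AF-like order at any $H$ for $T\ge T_1$. For each $\eta>0$, the probability of $|\tilde m_{\rm sg}|>\eta$ is exponentially small in $N$.*

*(ii) For $T\ge T_1$, $m\to0$ as $H\to0$.*

*(iii) There is a finite $T_0>T_1$ such that, at every $T_1\le T<T_0$, $m$ jumps at a pair of nonzero fields $\pm H_*(T)$.*

*(iv) If $V=A$ for all $\mathbf q\ne0$, there are critical points at $(T_0,\pm H_0)$ with $H_0\ne0$. At these points $m$ is continuous, the susceptibility diverges, and the correlation length is finite.*

**Fluctuation bounds.** Let

$$
\Psi(g)=\ln\sum_\sigma\exp\Big(-\beta\sum_{\langle i,j\rangle}\sigma_i\sigma_j+g\cdot\sigma\Big),
$$

and let $\Gamma_{ij}$ be the right side of Eq. (9) at $T_1$. For $T\ge T_1$ and all $g$, Eq. (9) gives $\|\nabla^2\Psi\|\le C_2\equiv\sup_L\sum_j\Gamma_{ij}<\infty$.

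For the third derivatives, we condition on $\tau_k$. This gives $\partial_i\partial_j\partial_k\Psi=\pm\langle(\tau_k-\langle\tau_k\rangle)X\rangle$, where

$$
X={\rm Cov}(\tau_i,\tau_j|\tau_k)+(\langle\tau_i|\tau_k\rangle-\langle\tau_i\rangle)(\langle\tau_j|\tau_k\rangle-\langle\tau_j\rangle).
$$

Both terms are nonnegative by the FKG inequality, and $\langle X\rangle={\rm Cov}(\tau_i,\tau_j)$. By symmetry in the indices, $|\partial_i\partial_j\partial_k\Psi|\le2\min(\Gamma_{ik},\Gamma_{jk})$. Hence

$$
\sum_{i,j}|\partial_i\partial_j\partial_k\Psi|\le C_3\equiv2\sup_L\Big(\sum_i\Gamma_{ik}^{1/2}\Big)^2<\infty .
\tag{14}
$$

The anisotropic part $U$ need not be absolutely summable in real space, so we treat it by the Gaussian method of Ref. [16]. The matrix $Q$ with Fourier multiplier $\beta(u-U)$ satisfies $0\le Q\le\beta u$. The partition function with kernel $U$ is

$$
Z_U(g)\propto\int d\phi\;e^{-|\phi|^2/2+\Psi(g')},\qquad g'=g+Q^{1/2}\phi .
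$$

Choose $u\le T_1/2C_2$. The negative of the exponent then has Hessian at least $1/2$ in $\phi$. For such a measure, the Brascamp-Lieb inequality [17] gives ${\rm Var}\,F\le2\,\mathbb E|\nabla_\phi F|^2$ for smooth $F$. For any vector $b$, it follows that

$$
\begin{aligned}
{\rm Var}_U(b\cdot\sigma)&=\mathbb E[b\cdot\nabla^2\Psi(g')b]+{\rm Var}[b\cdot\nabla\Psi(g')]\\
&\le\mathbb E[b\cdot\nabla^2\Psi(g')b]+2\beta uC_2^2|b|^2\le2C_2|b|^2 .
\end{aligned}
\tag{15}
$$

**Absence of AF-like order.** Take $b_i=(-1)^{i_x+i_y}$. The function $\ln Z_U(\beta h+\zeta b)$ is even in $\zeta$ by translation symmetry. Equation (15) therefore gives

$$
Z_U(\beta h+\zeta b)\le e^{C_2N\zeta^2}Z_U(\beta h).
$$

This holds for every $h$, so it survives the Gaussian integration leading to Eq. (7). Markov's inequality gives ${\rm Prob}(|\tilde m_{\rm sg}|>\eta)\le2e^{-N\eta^2/4C_2}$, which is (i).

**Absence of a jump at zero field.** Now take $b_i=1$ and $g_i=\beta h$. Conditional on $\sigma$, the vector $g'-g$ is Gaussian with mean $Q\sigma$ and covariance $Q$. Therefore

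$$
N^{-1}\sum_k\mathbb E|g'_k|\le\beta|h|+\sqrt{\beta u+\beta^2u^2}.
$$

Equation (8) gives $b\cdot\nabla^2\Psi(0)b\le N/8\beta$. Combining these facts with Eqs. (14) and (15), we find for every $L$

$$
p_U''(h)\le\frac18+\beta C_3\Big[\beta|h|+\sqrt{\beta u+\beta^2u^2}\Big]+2\beta^2uC_2^2 .
$$

Since $1/8<1/A$, the even function $G$ is strictly convex on an interval $|h|\le h_1$ for all sufficiently small $u$. The number $h_1>0$ can be chosen independently of $u$ and of $T\ge T_1$.

For $|h|\ge h_1$, we use $p-u/2\le p_U\le p$ and Eq. (8):

$$
G(h)-G(0)\ge\Big(\frac1A-\frac18\Big)\frac{h^2}2-\frac u2 .
$$

This is positive for small $u$. Hence $h=0$ is the only minimizer at $H=0$, which proves (ii).

**A nonconvex free energy.** Define

$$
\mathcal D(T)=\tfrac16p(0)+\tfrac56p(6)-p(5).
$$

For $U=0$, convexity of $G$ requires $G(5)\le\frac16G(0)+\frac56G(6)$, that is, $\mathcal D\le2.5/A$. We show that this fails at $T_c$.

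Regard the LS molecules as a lattice gas with fugacity $z=e^{2\beta(4-h)}$ and weight $w=e^{-4\beta}$ for each occupied neighboring pair. If $P(h)$ is the logarithm of its partition function per site, then $\beta p=\beta(h-2)+P$. The affine term cancels in $\mathcal D$. At $T_c$ we have $w=3-2\sqrt2$, with $z=\sqrt2-1$ at $h=5$ and $z=w$ at $h=6$.

At $h=0$, Onsager's solution [18] gives

$$
P(0)=\ln(1+\sqrt2)+\tfrac12\ln2+2\mathcal G/\pi>1.811,
\tag{16}
$$

where $\mathcal G=0.915965\ldots$ is Catalan's constant. For the other two fields we use transfer-matrix bounds of the Calkin-Wilf type [19].

Let $\mathcal T$ be the symmetric transfer matrix between periodic rows of length $L$. Then ${\rm Tr}\,\mathcal T^L\le({\rm Tr}\,\mathcal T^4)^{L/4}$. Reading the $4\times L$ torus in the other direction gives $P\le\frac14\ln\Lambda_4$, where $\Lambda_4$ is the largest transfer-matrix eigenvalue for a four-site ring.

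The ring states form six symmetry classes: empty, single, adjacent pair, opposite pair, triple, and full. In this order the reduced matrix is

$$
K=\begin{pmatrix}
1&4&4&2&4&1\\
1&3+w&2+2w&1+w&1+3w&w\\
1&2+2w&(1+w)^2&2w&2w+2w^2&w^2\\
1&2+2w&4w&1+w^2&2w+2w^2&w^2\\
1&1+3w&2w+2w^2&w+w^2&3w^2+w^3&w^3\\
1&4w&4w^2&2w^2&4w^3&w^4
\end{pmatrix}\Omega ,
$$

where $\Omega={\rm diag}(1,z,z^2w,z^2,z^3w^2,z^4w^4)$. For $h=5$ and $x=(1,\,0.843,\,0.692,\,0.718,\,0.573,\,0.458)$, we have componentwise

$$
Kx\le(2.7295,\ 2.30134,\ 1.8890,\ 1.9595,\ 1.5620,\ 1.2494)<2.73\,x .
$$

By the Perron-Frobenius theorem, $\Lambda_4<2.73$. Thus

$$
P(5)<0.2511 .
\tag{17}
$$

For the lower bound we use open rows. We evaluate the Rayleigh quotient of $\mathcal T$ on the vector of square roots of the row weights. The result is the partition function of a two-leg ladder divided by that of a chain. Hence $P\ge\ln(\Lambda_{\rm lad}/\Lambda_{\rm ch})$, where these are the corresponding largest eigenvalues. At $h=6$,

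$$
\Lambda_{\rm ch}=\tfrac12\Big[1+zw+\sqrt{(1-zw)^2+4z}\Big]<1.15274 .
$$

The reduced ladder matrix is

$$
K_{\rm lad}=\begin{pmatrix}1&2&1\\1&1+w&w\\1&2w&w^2\end{pmatrix}{\rm diag}(1,z,z^2w).
$$

For $x=(1,\,0.9,\,0.8)$, we have $K_{\rm lad}x\ge(1.31287,\ 1.18160,\ 1.0531)\ge1.31287\,x$. Thus

$$
P(6)\ge\ln\frac{1.31287}{1.15274}>0.13 .
\tag{18}
$$

Equations (16)–(18) give

$$
\mathcal D(T_c)>T_c\Big(\frac{1.811+5\times0.13}{6}-0.2511\Big)>0.3608>\frac{2.5}{6.93}.
$$

The entropy per site lies in $[0,\ln2]$, so $|\mathcal D(T_1)-\mathcal D(T_c)|\le(T_1-T_c)\ln2$. By the choice of $T_1$, $\mathcal D(T_1)>2.5/A$. Replacing $p$ by $p_U$ changes $\mathcal D$ by at most $u/2$. Hence $G$ is nonconvex at $T_1$ for small $u$.

**The horns and their tips.** By Eq. (15), $p_U''\le2\beta C_2$ for every $L$, so $G$ is convex for $T>2AC_2$. Convexity is a closed condition in $T$. There is therefore a lowest temperature $T_0>T_1$ at which $G$ is convex.

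For $T_1\le T<T_0$, $G$ is nonconvex and grows quadratically, so it has a supporting double tangent. Equation (7) then has two minimizers at some field $H_*$. By (ii), $H_*\neq0$, and symmetry supplies $-H_*$. This proves (iii). The two minima are separated by a barrier and persist as local minima in an interval of fields. These intervals form the metastable horn regions.

For $U=0$ and $T>T_c$, strong spatial mixing holds in every field [13]. Consequently $p$ is real analytic in $(T,h)$ [20]. Also, $p''\to0$ as $|h|\to\infty$, locally uniformly in $T$, by the low-density expansion.

For $T<T_0$, $G''$ thus takes negative values within a bounded range of $h$, whereas $G''\ge0$ at $T_0$. It follows that $G''(h_0)=0$ for some $h_0$ at $T_0$. Equation (8) gives $G''(0)\ge1/A-1/8>0$, so $h_0\ne0$.

By analyticity, $H=AG'(h)$ is strictly increasing at $T_0$. Hence $m$ is continuous and $H_0=AG'(h_0)\neq0$. The susceptibility $dm/dH=p''/(1-Ap'')$ diverges at $H_0$. The correlations are those of the pure antiferromagnet in the field $h_0$, and they decay exponentially by Eq. (9). This proves (iv).

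**Lattices covered.** The proof allows $u$ to be chosen locally uniformly in $A$. By Eq. (5), Result 2 therefore applies to angular bracing on an open set of spring constants containing the segment $k_2=k_1/2$, $6.93<k_1\delta^2<8$. This set includes anisotropic lattices, which are not equivalent to the HT model. The result also covers the HT couplings $A=7$ and $A=7.9$ studied in Refs. [1,4].

For diagonal bracing, the result applies if suitable finite-range spin couplings are added. Take $k_1=2k_2$ and $8k_2\delta^2/3=A+u/2$. By Eq. (4), $V$ then tends to $A+u/2$ from every direction as $\mathbf q\to0$. There is thus an even trigonometric polynomial $\Pi$ with $\Pi(0)=0$ and $\sup_{\mathbf q\ne0}|V+\Pi-A-u/2|<u/2$. With the finite-range interaction $\Pi$ added, Result 2 holds for these and all nearby spring constants.

Conversely, Eq. (15) can be applied directly to the full kernel, with $u=\sup V$. For either bracing and any fixed $T_1>T_c$, sufficiently weak springs therefore give no jump in $m$ at $T\ge T_1$.

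**Table I.** Conclusions within harmonic elasticity.

| Conclusion | Lattices | Basis |
|---|---|---|
| Response bound (10), excluding Ising scaling on a sloping boundary | Both bracings, all $k_1,k_2>0$ | Proof |
| First-order AF-like boundary at all $H\ne0$ | Isotropic, $0<A<8$ | Exact, given Ising scaling of the pure antiferromagnet |
| Instability scale (13) | Both bracings, weak coupling | One-loop renormalization group |
| Horn structures | $A\le V\le A+u$, with $6.93\le A<8$ | Proof |
| Critical tips with finite correlation length | Isotropic, $6.93\le A<8$ | Proof |

## IV. Summary

We have proved that horn structures survive the thermodynamic limit in an elastic SC model. They are stable against small elastic anisotropy and small additional pair interactions. This establishes, on an open set of interactions, the universality proposed in Ref. [3].

We have also found that the reported critical line needs revision. At nonzero field the HS fraction couples to the Ising energy operator, while shear rigidity bounds its long-wavelength response. Elasticity therefore cannot be irrelevant there. Given the scaling of the pure antiferromagnet, the transition is first order, with a jump of order $\exp(-{\rm const}/H^2)$ near zero field.

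Several questions remain. Our horn proof does not reach the strongly anisotropic lattice $k_2=k_1/10$ of Ref. [3], where the evidence for horns is still numerical. We have not proved that the zero of $G''$ at the tips has the generic order needed for the usual mean-field exponents. Finally, we have neglected anharmonic terms, which break the symmetry $H\to-H$ and should displace the isolated point at which $a=0$.
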